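# A short proof of boundedness, nonexistence and sharp decay for $(-\Delta)^s u=u^p-u^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhakta and Mukherjee studied positive finite-energy solutions of $(-\Delta)^su=u^p-u^q$ in $\mathbb R^N$. They proved that none exist when $p$ is critical and that, for $q$ large enough, all solutions are bounded and decay like $|x|^{2s-N}$. We give a short proof of both results, valid for all $q>p\ge\frac{N+2s}{N-2s}$. It uses no harmonic extension, Moser iteration, Kelvin transform, Schauder estimate or cut-off function. The main step is a compactness argument that makes Derrick's formal scaling computation rigorous for weak solutions.

## 1. Introduction

Let $0<s<1$ and $N>2s$. Put
$$\gamma=N-2s,\qquad 2^*=\frac{2N}{\gamma},\qquad \rho(x)=1+|x|.$$
Throughout, $q>p\ge 2^*-1$, and
$$f(t)=t^p-t^q,\qquad F(t)=\int_0^tf .$$

Let $H=\dot H^s(\mathbb R^N)$ be the space of $v\in L^{2^*}$ with
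$$\|v\|^2=\|(-\Delta)^{s/2}v\|_2^2=\frac{c_{N,s}}2\iint\frac{|v(x)-v(y)|^2}{|x-y|^{N+2s}}\,dx\,dy<\infty .$$
It is the completion of $C_c^\infty$ in this norm. We write $\langle\cdot,\cdot\rangle$ for its inner product.

A *solution in $\mathbb R^N$* is a function $u\in H\cap L^{q+1}$ with $u\ge0$, $u\not\equiv0$ and
$$\langle u,\varphi\rangle=\int f(u)\varphi\qquad\text{for all }\varphi\in H\cap L^{q+1}.\tag{1}$$
A *solution in a bounded domain $\Omega$* is defined in the same way, with $u$ and $\varphi$ vanishing outside $\Omega$. These classes contain the weak solutions of [BM].

**Theorem A.** *Let $q>p\ge 2^*-1$.*

1. *Every solution, in $\mathbb R^N$ or in a bounded domain, satisfies $u\le1$.*
2. *If $p=2^*-1$, there is no solution in $\mathbb R^N$.*
3. *Every solution in $\mathbb R^N$ satisfies $c\rho^{-\gamma}\le u\le C\rho^{-\gamma}$ for some $c,C>0$.*

**Theorem B.** *Every solution in $\mathbb R^N$ is a $C^\infty$ classical solution, and $|D^ku|\le C_k\rho^{-\gamma-k}$ for all $k\ge0$.*

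Theorem A contains the two central results of Bhakta and Mukherjee [BM]: Theorem 1.1 (boundedness and decay) and Theorem 1.4 (nonexistence), in the arXiv numbering. Theorem B contains their Theorems 1.2(i) and 1.3. Section 5 covers their existence results and their regularity result in bounded domains.

### Previous proofs

**Boundedness and decay.** In [BM], boundedness is proved by Moser iteration for the Caffarelli–Silvestre extension. This needs the additional hypothesis
$$q+1>(p-1)\frac N{2s}.\tag{2}$$
Decay then follows from a Kelvin transform, a second Moser iteration and a Schauder estimate. The later work of Bhakta, Ganguly and Montoro [BGM], which adds a Hardy potential, also uses Moser iteration and assumes (2) for its qualitative results. For critical nonlocal equations, Garofalo, Loiudice and Vassilev [GLV] obtain sharp decay using Moser iteration and tail estimates.

**Nonexistence.** This follows from the Pohozaev identity, and the difficulty is to justify that identity for a weak solution. I know of the following approaches.

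- The scaling method of Ros-Oton and Serra [RS2] is used in [BM], after pointwise decay of $u$ and $\nabla u$ has been proved.
- Chang and Wang [CW], the appendix of [BM], and [BGM] integrate by parts in the extension. This requires regularity theory and a localization.
- One can integrate by parts in the Gagliardo form against a cut-off vector field or its difference-quotient version. Cingolani, Gallo and Tanaka [CGT], Ambrosio [A], and Anthal and Garain [AG] do this. Differentiability of $u$, at least in the Sobolev sense, must be known first.
- The preprint of Brasco, Mosconi and Squassina [BMS] treats bounded weak solutions, also for the fractional $p$-Laplacian, by a long approximation scheme.
- Closest to our method, Perera and Sportelli [PS] test with the difference between $u$ and its dilate, and expand the energy. They assume no regularity. However, their remainder estimate needs a singular weight $|x|^{-b}$ in the nonlinearity, and their hypothesis excludes $b=0$.

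### What is new

The contribution is the proof. It rests on two observations.

1. The equation and Rellich's theorem alone give $\|u(\lambda\,\cdot)-u\|=O(|\lambda-1|)$. The Pohozaev identity then follows from Taylor's formula, exactly as in Derrick's formal argument [D]. The solution is never differentiated.
2. Nonexistence can therefore be proved *before* decay, which reverses the order in [BM]. Only $p>2^*-1$ then remains. In that range $u^{p-1}\in L^r$ for some $r<N/2s$, and sharp decay follows from the triangle inequality and a geometric series.

As by-products, hypothesis (2) disappears and we obtain decay of all derivatives.

The other ingredients are classical. The bound $u\le 1$ is Stampacchia's truncation. Normalizing the difference of two nearby solutions is a familiar device in local uniqueness proofs. Inequality (7) below is the elementary "3G inequality" of potential theory; see [CZ].

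## 2. Tools

Besides basic real analysis, Theorems A and B use only three linear facts.

- **Sobolev's inequality** [DPV, Theorem 6.5]: $\|v\|_{2^*}\le C\|v\|$ for $v\in H$.
- **Rellich's theorem** [DPV, Theorem 7.1]: bounded subsets of $H$ are precompact in $L^2_{\rm loc}$.
- **The fundamental solution** [S, Chapter V, §1]: for a suitable $\kappa>0$, convolution with $G(x)=\kappa|x|^{-\gamma}$ is the Fourier multiplier $|\xi|^{-2s}$. Thus for $\psi\in C_c^\infty$ we have $G*\psi\in H\cap L^\infty$, and $\langle v,G*\psi\rangle=\int v\psi$ for all $v\in H$.

Constants may depend on the solution $u$.

## 3. Proof of Theorem A

### Step 1. Boundedness

Take $\varphi=(u-1)_+$ in (1). The map $t\mapsto(t-1)_+$ is nondecreasing and $1$-Lipschitz, and $f\le0$ on $[1,\infty)$. Hence
$$\|\varphi\|^2\le\langle u,\varphi\rangle=\int f(u)\varphi\le0 .$$
So $u\le1$, which proves part 1.

From now on $u$ is a solution in $\mathbb R^N$. Since $u\le 1$, we have $0\le f(u)\le u^p$, and $u\in L^t$ for all $t\ge2^*$.

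### Step 2. Dilations move $u$ at finite speed

Put $u_\lambda(x)=u(\lambda x)$ and $d_\lambda=u_\lambda-u$. We claim that
$$\|d_\lambda\|=O(|\lambda-1|)\qquad\text{as }\lambda\to1.\tag{3}$$

Between the values $u(x)$ and $u_\lambda(x)$, the function $|f'|$ is bounded by $V_\lambda(x)$, where
$$V_\lambda=q\,(u^{p-1}+u_\lambda^{p-1}).$$
Since $(p-1)\frac N{2s}\ge2^*$, we have $u^{p-1}\in L^{N/2s}$. By continuity of dilations, $V_\lambda\to V_1$ in $L^{N/2s}$ as $\lambda\to1$.

Rescaling (1) gives $\lambda^{-2s}\langle u_\lambda,\varphi\rangle=\int f(u_\lambda)\varphi$. Subtract (1) and take $\varphi=d_\lambda$. For $\lambda$ near $1$, this gives
$$\begin{aligned}\|d_\lambda\|^2&=(1-\lambda^{-2s})\langle u_\lambda,d_\lambda\rangle+\int\big(f(u_\lambda)-f(u)\big)d_\lambda\\ &\le C|\lambda-1|\,\|d_\lambda\|+\int V_\lambda d_\lambda^2 .\end{aligned}\tag{4}$$

Suppose (3) fails. Then $|\lambda-1|/\|d_\lambda\|\to0$ along some sequence $\lambda\to1$. Along this sequence put $w_\lambda=d_\lambda/\|d_\lambda\|$. For $\varphi\in C_c^\infty$,
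$$\int d_\lambda\varphi=\int u(x)\big(\lambda^{-N}\varphi(x/\lambda)-\varphi(x)\big)\,dx=O(|\lambda-1|).$$
So $w_\lambda\to0$ in distributions, and hence in $L^2_{\rm loc}$ by Rellich's theorem.

By Sobolev's inequality, $w_\lambda^2$ is bounded in $L^{2^*/2}$, so it tends weakly to $0$ in that space. The dual of $L^{2^*/2}$ is $L^{N/2s}$, where $V_\lambda$ converges strongly. Therefore $\int V_\lambda w_\lambda^2\to0$. Dividing (4) by $\|d_\lambda\|^2$ now gives $1\le o(1)$, a contradiction. This proves (3).

### Step 3. Nonexistence

Let $E(v)=\frac12\|v\|^2-\int F(v)$. By (1) with $\varphi=d_\lambda$,
$$E(u_\lambda)-E(u)=\frac12\|d_\lambda\|^2-\int\big(F(u+d_\lambda)-F(u)-f(u)d_\lambda\big).$$
By Taylor's formula and the Hölder and Sobolev inequalities, the integral has modulus at most $\int V_\lambda d_\lambda^2\le C\|d_\lambda\|^2$. Hence (3) gives $E(u_\lambda)-E(u)=O(|\lambda-1|^2)$. Thus
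$$E(u_\lambda)=\frac{\lambda^{-\gamma}}2\|u\|^2-\lambda^{-N}\int F(u)$$
has derivative zero at $\lambda=1$. This is the Pohozaev identity
$$\|u\|^2=2^*\int F(u).$$

Also $\|u\|^2=\int uf(u)$ by (1). Comparing the two identities,
$$\Big(1-\frac{2^*}{p+1}\Big)\int u^{p+1}=\Big(1-\frac{2^*}{q+1}\Big)\int u^{q+1}.$$
The right side is positive, so $p+1>2^*$. This proves part 2.

### Step 4. Decay

Test (1) with $G*\psi$, where $0\le\psi\in C_c^\infty$. By Tonelli's theorem,
$$u=G*f(u)\qquad\text{a.e.}\tag{5}$$
In particular $f(u)\not\equiv0$. Since $|x-y|\le\rho(x)\rho(y)$, the lower bound follows at once:
$$u(x)\ge\kappa\,\rho(x)^{-\gamma}\int\rho^{-\gamma}f(u).$$

For the upper bound, put
$$W=u^{p-1}\mathbf 1_{\{|x|>R\}},\qquad Tv=G*(Wv).$$
By Step 3, $(p-1)\frac N{2s}>2^*$. So $u^{p-1}\in L^r$ for some $1<r<N/2s$, and the conjugate exponent satisfies $\gamma r'>N$. Since $W\le1$, Hölder's inequality gives, at every point,
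$$G*W\le\int_{|z|<\delta}G+\|G\|_{L^{r'}(|z|>\delta)}\|W\|_r\le2^{-\gamma-2},\tag{6}$$
if we choose first $\delta$ small and then $R$ large.

One of $|y|$ and $|x-y|$ is at least $|x|/2$, so
$$G(x-y)G(y)\le2^\gamma G(x)\big(G(x-y)+G(y)\big).\tag{7}$$
Multiply (7) by $W(y)$ and integrate. Using (6) at $x$ and at $0$, we obtain
$$TG\le\tfrac12G,\qquad T1\le\tfrac12 .$$

The function $G*\mathbf 1_{B_R}$ is bounded and is $O(|x|^{-\gamma})$ at infinity. So it is at most $AG$ for some constant $A$, and (5) gives
$$u\le G*u^p\le AG+Tu .$$
Starting from $u\le1$, induction yields $u\le2AG+2^{-n}$ for every $n\ge0$. Hence $u\le\min(1,2AG)\le C\rho^{-\gamma}$. This proves part 3. ∎

**Remark.** Steps 2 and 3 prove the Pohozaev identity for every weak solution $u\in H$ of $(-\Delta)^su=f(u)$, whenever $f\in C^1(\mathbb R)$, $f(0)=0$ and $|f'(t)|\le C|t|^{2^*-2}$. One takes $V_\lambda=C(|u|^{2^*-2}+|u_\lambda|^{2^*-2})$. Neither positivity nor boundedness of $u$ is needed.

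## 4. Proof of Theorem B

We apply the absorption argument of Step 4 to differences.

Put $g=f(u)$. By Theorem A and $\gamma p>N$, we have $g\in L^1\cap L^\infty$. The two-sided bound on $u$ and the inequality $\gamma(p-1)\ge2s$ also give
$$|f^{(m)}(u)|\le C_mu^{p-m}\le C_m'\,\rho^{-2s+\gamma(m-1)}\qquad(m\ge1).\tag{8}$$

Assume that the weak derivatives of $u$ satisfy $|D^ju|\le C\rho^{-\gamma-j}$ for all $j\le k$. This holds for $k=0$. Fix a multi-index $\alpha$ with $|\alpha|=k$ and put $v=\partial^\alpha u$. For $|h|\le1$ write $\delta_hv=v(\cdot+h)-v$. The constants below do not depend on $h$.

**Differences of the right-hand side.** We claim that
$$|\delta_h\partial^\alpha g|\le C\rho^{-2s}\big(|\delta_hv|+|h|\rho^{-\gamma-k-1}\big).\tag{9}$$
For $k=0$ this follows from the mean value theorem.

For $k\ge1$, the chain rule gives $\partial^\alpha g=f'(u)v+P$. Here $P$ is a finite, possibly empty, sum of terms
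$$f^{(m)}(u)\,\partial^{\alpha_1}u\cdots\partial^{\alpha_m}u,\qquad 1\le|\alpha_i|<k,\quad\textstyle\sum_i|\alpha_i|=k .$$
By (8) and the induction hypothesis,
$$|f'(u)|\le C\rho^{-2s},\qquad|\nabla (f'(u))|\le C\rho^{-2s-1},\qquad|\nabla P|\le C\rho^{-2s-\gamma-k-1}.$$
Now (9) follows from the identity
$$\delta_h\partial^\alpha g=f'(u)\,\delta_hv+v(\cdot+h)\,\delta_h(f'(u))+\delta_hP.$$

**Splitting the kernel.** Fix $\chi\in C_c^\infty(B_1)$ equal to $1$ near $0$. For $\ell>0$ put $K_\ell=\chi(\cdot/\ell)G$ and $S_\ell=G-K_\ell$. By scaling,
$$\|K_\ell\|_1\le C\ell^{2s},\qquad\|D^jS_\ell\|_\infty\le C_j\ell^{-\gamma-j}.$$
By (5),
$$v=K_\ell*\partial^\alpha g+(\partial^\alpha S_\ell)*g .$$
Each term is a convolution of an $L^1$ function with an $L^\infty$ function, so we may take $v$ continuous. For every $x$ and $\ell$,
$$|\delta_hv(x)|\le C\ell^{2s}\|\delta_h\partial^\alpha g\|_{L^\infty(B(x,\ell))}+C|h|\,\ell^{-\gamma-k-1}.\tag{10}$$

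**Absorption.** The function $z=\rho^{\gamma+k}|\delta_hv|$ is bounded, say by $M$. On the ball $B_x=B(x,\rho(x)/2)$ we have $\rho(x)/2\le\rho\le2\rho(x)$. Take $\ell=\theta\rho(x)$ in (10), with $0<\theta\le\frac12$, and use (9):
$$z(x)\le C\theta^{2s}\sup_{B_x}z+A_\theta\frac{|h|}{\rho(x)} .$$
Here $C$ does not depend on $\theta$. Fix $\theta$ with $C\theta^{2s}\le\frac14$. Induction on $n$ gives
$$z\le2A_\theta\frac{|h|}\rho+4^{-n}M\qquad(n\ge0).$$
Hence $|\delta_hv|\le2A_\theta|h|\rho^{-\gamma-k-1}$. So $v$ is Lipschitz and $|\nabla v|\le C\rho^{-\gamma-k-1}$. This completes the induction on $k$.

Thus $u$ is smooth with bounded derivatives. The singular integral defining $(-\Delta)^su$ therefore converges everywhere to a continuous function. By (1), that function equals $f(u)$. ∎

## 5. The remaining statements of [BM]

For completeness we deduce Theorems 1.2(ii), 1.5 and 1.6 of [BM], now without hypothesis (2). The arguments in this section are standard and essentially those of [BM]. They are not used above.

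Fix $a>0$, which accounts for the normalization of the norm. Consider the problem of minimizing
$$J(v)=\frac a2\|v\|^2+\frac1{q+1}\int|v|^{q+1}\qquad\text{over } v\in H\cap L^{q+1}\text{ with }\int|v|^{p+1}=1 .$$
A nonnegative minimizer is a weak solution of
$$a(-\Delta)^sv=\mu v^p-v^q,\tag{11}$$
and testing with $v$ shows that $\mu>0$. Put $m=\mu^{1/(q-p)}$.

**Existence in $\mathbb R^N$ for $q>p>2^*-1$.** Symmetric decreasing rearrangement does not increase $\|\cdot\|$ [FS, Theorem A.1]. So there is a minimizing sequence of nonnegative, radially nonincreasing functions $v_n$. It is bounded in $L^{2^*}$ and in $L^{q+1}$, so monotonicity gives
$$v_n(x)\le C\min\big(|x|^{-N/2^*},|x|^{-N/(q+1)}\big).$$
The right side lies in $L^{p+1}$. By Helly's selection theorem, a subsequence converges a.e. to a radially nonincreasing function $v$. Dominated convergence preserves the constraint, and Fatou's lemma shows that $v$ is a minimizer.

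With $b^{2s}=am^{1-q}$, the function $u(x)=v(bx)/m$ solves (1). It is positive by Theorem A.

**Smooth bounded domains, $q>p\ge2^*-1$.** Minimize over functions vanishing outside $\Omega$. A nonnegative minimizing sequence has a subsequence converging a.e. and in $L^2$, by Rellich's theorem. By interpolation with $L^{q+1}$, it converges in $L^{p+1}$. Its limit $v$ is a minimizer by Fatou's lemma, and solves (11) in $\Omega$.

Step 1, with the test function $(v-m)_+$, shows that every nonnegative weak solution of (11) in $\Omega$ is at most $m$. We now use two linear results of Ros-Oton and Serra:

- A weak solution of the Dirichlet problem with bounded right side lies in $C^s(\mathbb R^N)$ [RS1, Proposition 1.1].
- If a solution lies in $C^\beta(\mathbb R^N)$, its right side is $C^\beta$, and $2s+\beta\notin\mathbb N$, then it is $C^{2s+\beta}$ in the interior [RS3, Theorem 1.1].

They give $v\in C^s(\mathbb R^N)\cap C^{2s+\beta}_{\rm loc}(\Omega)$ for some $\beta\in(0,1)$, so (11) holds pointwise. At a zero of $v$ in $\Omega$, the left side of (11) would be negative and the right side zero. Hence $v>0$ in $\Omega$.

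## References

[A] V. Ambrosio, *On the Pohozaev identity for the fractional $p$-Laplacian operator in $\mathbb R^N$*, Bull. Lond. Math. Soc. 56 (2024).

[AG] G. C. Anthal, P. Garain, *Pohozaev-type identities for classes of quasilinear elliptic local and nonlocal equations and systems, with applications*, arXiv:2506.08667.

[BGM] M. Bhakta, D. Ganguly, L. Montoro, *Fractional Hardy equations with critical and supercritical exponents*, arXiv:2110.14414.

[BM] M. Bhakta, D. Mukherjee, *Semilinear nonlocal elliptic equations with critical and supercritical exponents*, arXiv:1608.07654.

[BMS] L. Brasco, S. Mosconi, M. Squassina, *Pohožaev identity for the fractional $p$-Laplacian on $\mathbb R^N$*, arXiv:1701.00183.

[CGT] S. Cingolani, M. Gallo, K. Tanaka, *Infinitely many free or prescribed mass solutions for fractional Hartree equations and Pohozaev identities*, Adv. Nonlinear Stud. 24 (2024).

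[CW] X. Chang, Z.-Q. Wang, *Ground state of scalar field equations involving a fractional Laplacian with general nonlinearity*, Nonlinearity 26 (2013), 479–494.

[CZ] K. L. Chung, Z. Zhao, *From Brownian Motion to Schrödinger's Equation*, Springer, 1995.

[D] G. H. Derrick, *Comments on nonlinear wave equations as models for elementary particles*, J. Math. Phys. 5 (1964), 1252–1254.

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.

[FS] R. L. Frank, R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008), 3407–3430.

[GLV] N. Garofalo, A. Loiudice, D. Vassilev, *Optimal decay for solutions of nonlocal semilinear equations with critical exponent in homogeneous group*, arXiv:2210.16893.

[PS] K. Perera, C. Sportelli, *A scaling-based approach to mixed fractional $p$-Laplacian equations in $\mathbb R^N$*, arXiv:2611.20796.

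[RS1] X. Ros-Oton, J. Serra, *The Dirichlet problem for the fractional Laplacian: regularity up to the boundary*, J. Math. Pures Appl. 101 (2014), 275–302.

[RS2] X. Ros-Oton, J. Serra, *The Pohozaev identity for the fractional Laplacian*, Arch. Ration. Mech. Anal. 213 (2014), 587–628.

[RS3] X. Ros-Oton, J. Serra, *Regularity theory for general stable operators*, J. Differential Equations 260 (2016), 8675–8715.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
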